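\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Ground States of Fermionic Nonlinear Schr\"odinger Systems with Spin: Failure of Binding above the Exponent $p=3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ fermions with $q$ spin states in $\R^3$ that attract each other through the term $-\frac1p\int\rho^p$, where $1<p<\frac53$. For $q=1$, Gontier, Lewin and Nazar conjectured that ground states exist for all such $p$ and all $N$. We show that this statement is false for fermions with large spin, and we find the exact exponent at which binding in the second shell breaks down. If $p\le\frac32$, ground states exist for every $q$ and every $N\le2q$. If $p>\frac32$ and $q$ is large, there is no ground state with $q+1$ particles. For $p\le\frac65$ we prove existence for all $N$ and $q$. In the non-binding regime, ground states in a Coulomb potential split into two bubbles as the attraction grows: the bubbles occupy different nuclei, or break the rotational symmetry if there is only one nucleus.
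\end{abstract}

\section{Introduction}

A Slater determinant of $N$ fermions with $q$ spin states is given by orbitals $u_1,\dots,u_N\in H^1(\R^3,\C^q)$ that are orthonormal in $L^2(\R^3,\C^q)$. Its density is $\rho=\sum_i|u_i|^2$. For $1<p<\frac53$ and $\alpha>0$ we consider
\begin{equation}\label{Ja}
J_\alpha(N,q):=\inf\Big\{\sum_{i=1}^N\int|\nabla u_i|^2+\int V\rho-\frac{\alpha^{2p-2}}p\int\rho^p:\ (u_i,u_j)_{L^2}=\delta_{ij}\Big\},
\end{equation}
where $V(x)=-\sum_{k=1}^K|x-y_k|^{-1}$ with distinct nuclei $y_k$. Integrals are over $\R^3$ unless otherwise indicated. We write $J^\infty(N,q)$ for the same infimum with $V=0$ and $\alpha=1$. Minimizers are called \emph{ground states}. Up to a unitary change of the orbitals, they solve the fermionic nonlinear Schr\"odinger (NLS) system
\[
\big(-\Delta+V-\alpha^{2p-2}\rho^{p-1}\big)u_i=\mu_iu_i\quad\text{in }\R^3,\qquad i=1,\dots,N.
\]

For $q=1$, Chen and Guo \cite{CG} proved that \eqref{Ja} is always attained. They also proved that, as $\alpha\to\infty$, its minimizers concentrate at one nucleus with a profile that minimizes $J^\infty(N,1)$. This second result requires $p$ to be below an exponent $p_c$, because it relies on the \emph{binding inequalities}
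\begin{equation}\label{bind}
J^\infty(N,q)<J^\infty(M,q)+J^\infty(N-M,q),\qquad 1\le M<N .
\end{equation}
Gontier, Lewin and Nazar \cite{GLN} conjectured that, for $q=1$, these hold in $\R^d$ for all $N$ and all $1<p<\min(2,1+\frac2d)$. They proved this for $p<p_c(d)$, with the numerical estimate $p_c(3)>1.444$, and for all admissible $p$ along an infinite sequence of $N$ that includes $N=2$. On the line, binding fails at $p=2$ \cite{FGL1}, and for each $N$ the transition at $p=2$ was established locally in \cite{CGLW}. Non-existence also occurs for nonlinearities that are too weak to bind a small mass \cite{GLR}. For a pure power in the conjectured range, we know of no earlier example in which binding fails.

Spin changes the problem for the following reason. Up to $q$ particles can share one spatial orbital, so $N=q$ is a closed shell. When $q$ is large, one further particle forms a cloud that is far more dilute than this shell. The binding criterion of \cite{GLN} needs the two clusters to have comparable Fermi levels, so it does not apply. Our main result decides what happens.

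\begin{thm}\label{th1}
Let $1<p<\frac53$.
\begin{enumerate}
\item If $p\le\frac32$, then $J^\infty(N,q)$ has a minimizer for every $q\ge1$ and every $N\le2q$.
\item If $p>\frac32$, then there is $\theta_0=\theta_0(p)\in(0,1)$ such that, whenever $q<N\le(1+\theta_0)q$, the problem $J^\infty(N,q)$ has no minimizer and
\[
J^\infty(N,q)=J^\infty(q,q)+J^\infty(N-q,q).
\]
In particular, \eqref{bind} fails for $N=q+1$ and all $q\ge1/\theta_0$.
\end{enumerate}
\end{thm}

The same dichotomy holds for the spinless problem $J(\lambda)$ with real particle number $\lambda$, which is used in \cite{GLN,CG} and recalled in \eqref{J}. It is attained for all $\lambda\in(0,2]$ if and only if $p\le\frac32$.

The exponent $\frac32$ has a simple origin. Let $Q$ be the positive radial solution of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^{2p-1}\quad\text{in }\R^3 .
\end{equation}
A dilute cloud sees the closed shell as a point scatterer with potential $-Q^{2p-2}$, and the sign of the scattering length determines whether the cloud is attracted. At $p=\frac32$ we have $(-\Delta-Q)(1-Q)=0$. Since $1-Q$ has no $|x|^{-1}$ tail, the scattering length vanishes exactly at this exponent.

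Two difficulties arise in turning this into a proof of non-existence. First, we must exclude a second bound state of $-\Delta-Q^{2p-2}$ on the whole range $\frac32<p<\frac53$. Gap properties of this kind have been checked numerically \cite{DS}, and proved in the cubic case \cite{CHS,LY}. Here we give a short analytic proof. Second, the repulsion is exponentially small when the cloud is far from the shell, so an energy expansion with an error term does not suffice. We replace it by an exact comparison of eigenvalues (Lemma \ref{lem:comp}).

For small $p$, binding persists for all particle numbers and all spins.

\begin{thm}\label{th2}
If $1<p\le\frac65$, then $J^\infty(N,q)$ has a minimizer for all $N\ge1$ and $q\ge1$.
\end{thm}

Thus the exponent up to which ground states exist for all $N$ and $q$ lies in $[\frac65,\frac32]$.

We finally return to the Coulomb problem. For $t>0$, let $\phi_t$ be the positive radial minimizer of $\int|\nabla u|^2-\frac1p\int|u|^{2p}$ under the constraint $\int|u|^2=t$.

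\begin{thm}\label{th3}
Let $\frac32<p<\frac53$ and $N=(1+\theta)q$ with $0<\theta\le\theta_0(p)$. Then $J_\alpha(N,q)$ has a minimizer for every $\alpha>0$. Let $\rho_n$ be the density of a minimizer for $\alpha_n\to\infty$, and set $\varepsilon_n=(q\alpha_n^2)^{-\frac{p-1}{5-3p}}$. Along a subsequence there are points $z_n,z_n'\in\R^3$ such that
\begin{equation}\label{split}
q^{-1}\varepsilon_n^3\rho_n(\varepsilon_n\,\cdot)-\phi_1^2(\cdot-z_n/\varepsilon_n)-\phi_\theta^2(\cdot-z_n'/\varepsilon_n)\to0\quad\text{in }L^r(\R^3),\ 1\le r<3,
\end{equation}
and $|z_n-y_k|=o(\varepsilon_n)$ for some $k$. Moreover:
\begin{enumerate}
\item if $K\ge2$, then $|z_n'-y_l|=o(\varepsilon_n)$ for some $l\ne k$;
\item if $K=1$, then $|z_n'-y_1|/\varepsilon_n\to\infty$, and $\rho_n$ is not radial about $y_1$ for large $n$.
\end{enumerate}
\end{thm}

So, once spin is allowed, a restriction on $p$ in the one-bubble theorem of \cite{CG} is necessary.

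\begin{rem}
The constant $\theta_0$ comes from a compactness argument, and we do not know whether binding fails for $q=2$. The spinless conjecture of \cite{GLN} is neither proved nor disproved here. Theorem \ref{th1} does show that a proof of it in $\R^3$ cannot extend to all real particle numbers beyond $p=\frac32$.
\end{rem}

Section 2 contains the existence results. Section 3 proves non-existence, and Section 4 proves Theorem \ref{th3}. The reduction to real particle numbers and a weighted estimate for $Q$ are given in Appendix A.

\section{Existence of Minimizers}

Set $\sigma=p-1\in(0,\frac23)$ and $\beta=\frac{2-\sigma}{2-3\sigma}>1$. Let $\mathcal K_\lambda$ be the set of operators $0\le\gamma\le1$ on $L^2(\R^3)$ with $\Tr\gamma=\lambda$ and $\Tr(-\Delta\gamma)<\infty$. With $\rho_\gamma(x)=\gamma(x,x)$, define
\begin{equation}\label{J}
J(\lambda):=\inf_{\gamma\in\mathcal K_\lambda}\E(\gamma),\qquad \E(\gamma):=\Tr(-\Delta\gamma)-\frac1p\int\rho_\gamma^p,\qquad J(0):=0 .
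\end{equation}
We write $\E(u)$ for $\E(|u\rangle\langle u|)$. In Appendix A we check that
\begin{equation}\label{red}
J^\infty(N,q)=q^\beta J(N/q),\quad\text{and one side is attained if and only if the other is.}
\end{equation}
By Young's inequality, every $0\le P\in L^{p/\sigma}$ satisfies
\begin{equation}\label{young}
\E(\gamma)\le\Tr(-\Delta-P)\gamma+\frac\sigma p\int P^{p/\sigma},\qquad\text{with equality if }P=\rho_\gamma^\sigma .
\end{equation}
We use the following results from \cite[Lemmas 11, 12 and Propositions 16, 20]{GLN}.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item $J$ is finite, continuous, strictly decreasing and subadditive on $[0,\infty)$. It is concave on $[n-1,n]$ for each integer $n\ge1$.
\item Let $n=\lceil\lambda\rceil$. The infimum $J(\lambda)$ is unchanged if we restrict it to
\begin{equation}\label{form}
\gamma=\sum_{i<n}|u_i\rangle\langle u_i|+(\lambda-n+1)|u_n\rangle\langle u_n|,\qquad u_i\text{ real and orthonormal.}
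\end{equation}
If $J(\lambda)$ is attained, it is attained at such a $\gamma$ for which $u_1>0,u_2,\dots,u_n$ are exponentially decaying eigenfunctions of $-\Delta-\rho_\gamma^\sigma$, belonging to its lowest eigenvalues $\mu_1<\mu_2\le\dots\le\mu_n<0$. We call $\mu_n$ the Fermi level.
\item If $J(\lambda_1)$ and $J(\lambda_2)$ have such minimizers, with Fermi levels $-\kappa_1^2$ and $-\kappa_2^2$ where $\sigma\kappa_1<\kappa_2\le\kappa_1$, then $J(\lambda_1+\lambda_2)<J(\lambda_1)+J(\lambda_2)$.
\end{enumerate}
\end{lem}

We also recall some facts on the scalar problem \cite{GNN,Kwong,Wein}. The function $Q$ is unique, satisfies $Q'<0$ for $|x|>0$, and optimizes the Gagliardo--Nirenberg inequality. Moreover $|x|e^{|x|}Q(x)$ has a positive limit at infinity, and $|\nabla Q|\le CQ$. We have
\[
\phi_t(x)=b_t^{1/\sigma}Q(b_tx),\qquad b_t=\big(t/\|Q\|_2^2\big)^{\frac\sigma{2-3\sigma}},\qquad -\Delta\phi_t-\phi_t^{2\sigma+1}=-b_t^2\phi_t .
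\]
The Hoffmann-Ostenhof inequality $\Tr(-\Delta\gamma)\ge\int|\nabla\sqrt{\rho_\gamma}|^2$ \cite{HO} shows that for $0<t\le1$,
\begin{equation}\label{scalar}
J(t)=\E(\phi_t)=t^\beta J(1)<0,
\end{equation}
and that the density of every minimizer of $J(t)$ is a translate of $\phi_t^2$.

\begin{lem}\label{lem:prof}
Let $\gamma_n\in\mathcal K_\lambda$ have uniformly bounded rank and satisfy $\E(\gamma_n)\to J(\lambda)$. Along a subsequence there are at most countably many masses $\lambda_k>0$, minimizers $\gamma^k$ of $J(\lambda_k)$, and points $x_n^k$ with $|x_n^k-x_n^l|\to\infty$ for $k\ne l$, such that
\[
\sum_k\lambda_k=\lambda,\qquad\sum_kJ(\lambda_k)=J(\lambda).
\]
If there are finitely many profiles, then $\rho_{\gamma_n}-\sum_k\rho_{\gamma^k}(\cdot-x_n^k)\to0$ in $L^r$ for $1\le r<3$.
\end{lem}

\noindent\textbf{Proof.} Write $\gamma_n=\sum_{i\le m}|f_{i,n}\rangle\langle f_{i,n}|$. By the Hoffmann-Ostenhof and Gagliardo--Nirenberg inequalities, $F_n=(f_{i,n})_{i\le m}$ is bounded in $H^1(\R^3,\C^m)$. The profile decomposition \cite{Ger,HK} gives nonzero weak limits $F^k$ of translates $F_n(\cdot+x_n^k)$. The quantities $\|F_n\|_2^2$ and $\|\nabla F_n\|_2^2$ split asymptotically into those of the profiles and of the remainder, and $\int|F_n|^{2p}\to\sum_k\int|F^k|^{2p}$.

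The operator $\gamma^k$ built from $F^k$ is a weak limit of translates of $\gamma_n$, so $0\le\gamma^k\le1$. With $\lambda_k=\Tr\gamma^k$ we have $\sum_k\lambda_k\le\lambda$, and Lemma \ref{lem:known}(1) gives
\[
J(\lambda)\ge\sum_k\E(\gamma^k)\ge\sum_kJ(\lambda_k)\ge J\Big(\sum_k\lambda_k\Big)\ge J(\lambda).
\]
Hence equality holds throughout, and strict monotonicity gives $\sum_k\lambda_k=\lambda$. If there are finitely many profiles, the remainder therefore tends to zero in $L^2$. The last claim follows by interpolation. \qed

\begin{lem}\label{lem:alt}
Let $\lambda=1+\theta$ with $0<\theta\le1$. In Lemma \ref{lem:prof} there is either one profile, or there are exactly two, with masses $1$ and $\theta$. In the second case $J(1+\theta)=J(1)+J(\theta)$.
\end{lem}

\noindent\textbf{Proof.} Suppose there are at least two profiles. If $\lambda_k=1+t$ with $0<t<\theta$, then $J(\lambda)\ge J(1+t)+J(\theta-t)$. This is impossible, because the right side is strictly concave in $t\in[0,\theta]$ and is at least $J(\lambda)$ at both endpoints.

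So all $\lambda_k\le1$. Since $J(\lambda)\le J(1)+J(\theta)$, formula \eqref{scalar} gives $\sum_k\lambda_k^\beta\ge1+\theta^\beta$. The sequence $(1,\theta,0,\dots)$ majorizes $(\lambda_k)$ and $t^\beta$ is strictly convex. Hence the masses are $1$ and $\theta$. \qed

\medskip
In the next lemma we superpose two potentials rather than two densities, an idea also used in \cite{FGL2}.

\begin{lem}\label{lem:attr}
If $p\le\frac32$, then $J(1+\theta)<J(1)+J(\theta)$ for all $0<\theta\le1$.
\end{lem}

\noindent\textbf{Proof.} The case $\theta=1$ is contained in Lemma \ref{lem:known}(3). Let $\theta<1$, so that $b:=b_\theta<a:=b_1$. Put
\[
u=\phi_1,\quad w_R=\theta^{-1/2}\phi_\theta(\cdot-Re_1),\quad A=u^{2\sigma},\quad B_R=\phi_\theta^{2\sigma}(\cdot-Re_1),\quad W=\max(A,B_R).
\]
Let $s=(u,w_R)$ and $v=(w_R-su)/\sqrt{1-s^2}$, and consider the form $h(f,g)=\int\nabla f\cdot\nabla g+(b^2-W)fg$. The equations for $u$ and $w_R$ give
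\begin{gather*}
h(u,u)\le b^2-a^2,\qquad h(w_R,w_R)=-\int(W-B_R)w_R^2,\\
h(u,w_R)=(b^2-a^2)s-\int(W-A)uw_R .
\end{gather*}
Apply \eqref{young} to $\gamma=|u\rangle\langle u|+\theta|v\rangle\langle v|$ and $P=W$. Since $W^{p/\sigma}\le A^{p/\sigma}+B_R^{p/\sigma}$, the equality case of \eqref{young} for $\phi_1$ and $\phi_\theta$ yields
\[
J(1+\theta)\le J(1)+J(\theta)+\theta\,h(v,v).
\]
It remains to show that $h(v,v)<0$ for large $R$. We have
\[
(1-s^2)h(v,v)\le-\int(W-B_R)w_R^2+(a^2-b^2)s^2+2s\int(W-A)uw_R .
\]

Let $\tau_R=w_R(0)$. The asymptotics of $Q$ give $w_R/\tau_R\to e^{bx_1}$ pointwise, and $w_R/\tau_R\le C(1+|x|)e^{b|x|}$. Also $u\le Ce^{-a|x|}$ and $0\le W-A\le B_R$, where $B_R$ is bounded and tends to zero pointwise. Using Fatou's lemma in the first term and dominated convergence in the others, we obtain
\begin{equation}\label{limsup}
\limsup_{R\to\infty}\frac{(1-s^2)h(v,v)}{\tau_R^2}\le-I+(a^2-b^2)\Big(\int ue^{bx_1}\Big)^2,\qquad I:=\int u^{2\sigma}e^{2bx_1}.
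\end{equation}
If $I=\infty$, we are done. Otherwise, multiply the equation for $u$ by $u^{1-2\sigma}$ and integrate:
\[
(1-2\sigma)\int u^{-2\sigma}|\nabla u|^2+a^2\int u^{2-2\sigma}=\int u^2=1 .
\]
Since $\sigma\le\frac12$, this gives $\int u^{2-2\sigma}\le a^{-2}$. By the Cauchy--Schwarz inequality, $(\int ue^{bx_1})^2\le a^{-2}I$. The right side of \eqref{limsup} is therefore at most $-b^2a^{-2}I<0$. \qed

\subsection{Proofs of Theorem \ref{th1}(1) and Theorem \ref{th2}}

\noindent\textbf{Proof of Theorem \ref{th1}(1).} For $\lambda\le1$, the infimum $J(\lambda)$ is attained by \eqref{scalar}. For $1<\lambda\le2$, take a minimizing sequence of the form \eqref{form}. By Lemmas \ref{lem:alt} and \ref{lem:attr} it has a single profile, which is a minimizer. Now apply \eqref{red}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.} Let $\sigma\le\frac15$, and suppose that some $J(\lambda)$ is not attained. By Lemma \ref{lem:prof} and subadditivity, there are $\lambda_1,\lambda_2>0$ such that $J(\lambda_1)$ and $J(\lambda_2)$ are attained and
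\begin{equation}\label{eqcase}
J(\lambda_1+\lambda_2)=J(\lambda_1)+J(\lambda_2).
\end{equation}
Choose minimizers $\gamma_1,\gamma_2$ as in Lemma \ref{lem:known}(2), with Fermi levels $-\kappa_1^2\le-\kappa_2^2$. By Lemma \ref{lem:known}(3), $\kappa_2\le\sigma\kappa_1$.

\emph{Step 1. The operator $H=-\Delta-\rho_{\gamma_1}^\sigma$ has a large gap.} Put $\nu=-\kappa_1^2$ if $\lambda_1$ is not an integer. If $\lambda_1=n$ is an integer, let $\nu=\mu_{n+1}$ be the next min-max level of $H$. We add a small mass $t$ to $\gamma_1$ and remove it from $\gamma_2$. By \eqref{young},
\[
J(\lambda_1+t)\le J(\lambda_1)+t\nu,\qquad J(\lambda_2-t)\le J(\lambda_2)+t\kappa_2^2 .
\]
Together with \eqref{eqcase} and subadditivity, this gives $\nu\ge-\kappa_2^2\ge-\sigma^2\kappa_1^2$. So $\lambda_1=n$ is an integer. Removing the last orbital of $\gamma_1$ gives
\[
J(n-1)\le J(n)+\kappa_1^2\le J(n-1)+J(1)+\kappa_1^2,
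\]
so $\kappa_1^2\ge|J(1)|$. Therefore
\begin{equation}\label{gap}
\mu_{n+1}-\mu_n\ge(1-\sigma^2)\kappa_1^2\ge\tfrac{24}{25}|J(1)| .
\end{equation}

\emph{Step 2. An upper bound on the gap.} We use the argument of Payne, P\'olya and Weinberger \cite{PPW}. Let $\chi_{jk}=(1-\gamma_1)x_ku_j$ for $j\le n$ and $k\le3$. Then $(H-\mu_j)\chi_{jk}=-2(1-\gamma_1)\partial_ku_j$. The matrix $(u_i,x_ku_j)$ is symmetric and $(u_i,\partial_ku_j)$ is antisymmetric, so
\[
\sum_{j,k}\big(\chi_{jk},(H-\mu_j)\chi_{jk}\big)=-2\sum_{j,k}(\chi_{jk},\partial_ku_j)=-2\sum_{j,k}(x_ku_j,\partial_ku_j)=3n .
\]
With $X=\sum\|\chi_{jk}\|_2^2$ and $T=\Tr(-\Delta\gamma_1)$, we obtain $(\mu_{n+1}-\mu_n)X\le3n\le2\sqrt{XT}$. Stationarity under dilations gives $T=\frac{3\sigma}{2-3\sigma}|J(n)|$. Hence
\[
\mu_{n+1}-\mu_n\le\frac{4T}{3n}\le\frac47\,\frac{|J(n)|}n .
\]

To bound $|J(n)|/n$, set
\[
m(c)=-\min_{t>0}\Big(t-\frac1p(t/c)^{3\sigma/2}\Big),
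\]
which is proportional to $c^{-3\sigma/(2-3\sigma)}$. The Lieb--Thirring inequality $\Tr(-\Delta\gamma)\ge c_{\rm LT}\int\rho_\gamma^{5/3}$ holds with $c_{\rm LT}=\frac35(6\sqrt3\,\pi)^{2/3}>6$ \cite{DLL}. With H\"older's inequality it gives $|J(n)|/n\le m(6)$. Gaussian trial functions give $|J(1)|\ge m(\frac{3\pi}2p^{1/\sigma})\ge m(\frac{3\pi e}2)$. Thus
\[
|J(n)|/n\le(\pi e/4)^{3/7}|J(1)|<\tfrac75|J(1)| .
\]
It follows that $\mu_{n+1}-\mu_n<\frac45|J(1)|$, which contradicts \eqref{gap}. So every $J(\lambda)$ is attained, and \eqref{red} completes the proof. \qed

\section{Non-existence of Minimizers for $p>\frac32$}

In this section $\frac12<\sigma<\frac23$. The following estimate is proved in Appendix A.

\begin{lem}\label{lem:weight}
We have $\int|x|\,Q^{4\sigma}\le(\frac32)^9\pi^{3/2}<72\pi$.
\end{lem}

Integrating \eqref{Q} gives $\int Q^{2\sigma+1}=\int Q$, so $Q(0)>1$. Let $r_1$ be the radius at which $Q=1$. The next lemma contains both the absence of a second bound state and the positivity of the scattering length. Its test functions are not required to vanish at infinity.

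\begin{lem}\label{lem:pos}
Let $0\ne g\in H^1_{\rm loc}(\R^3,\R)$ satisfy $\nabla g\in L^2$, and suppose that $g$ has mean zero on the sphere $|x|=r_1$. Then
\[
\int Q^{2\sigma}g^2<\int|\nabla g|^2 .
\]
\end{lem}

\noindent\textbf{Proof.} Write $g=g_0+g_1$, where $g_0$ is the spherical average of $g$. Both integrals split accordingly, so we treat the two parts separately.

\emph{The radial part.} By \eqref{Q}, the function $f=1-Q$ solves $-\Delta f=\widetilde Vf$ with
\[
\widetilde V=\frac{Q^{2\sigma+1}-Q}{Q-1}=Q^{2\sigma}+\frac{Q^{2\sigma}-Q}{Q-1}>Q^{2\sigma}.
\]
The function $\widetilde V$ extends continuously across $|x|=r_1$, and the strict inequality holds because $2\sigma>1$. If $h$ is radial and vanishes near $|x|=r_1$, then $|\nabla h|^2\ge\nabla f\cdot\nabla(h^2/f)$. For $R>r_1$ we have $f(R)>0$ and $f'(R)>0$, so
\[
\int_{B_R}|\nabla h|^2\ge\int_{B_R}\widetilde Vh^2+4\pi R^2\frac{f'(R)}{f(R)}h(R)^2\ge\int_{B_R}\widetilde Vh^2 .
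\]
Since $g_0(r_1)=0$, the inequality between the two outer terms extends to $g_0$ by density. Letting $R\to\infty$ proves the claim for $g_0\ne0$.

\emph{The non-radial part.} We pass to logarithmic coordinates, as in \cite{GMGT}. Put $y(t,\omega)=e^{t/2}g_1(e^t\omega)$ and $Z(t)=e^{2t}Q^{2\sigma}(e^t)$. The first nonzero eigenvalue of $-\Delta_{\mathbb S^2}$ is $2$. Hence $y,\partial_ty\in L^2(\R\times\mathbb S^2)$ and
\[
\int|\nabla g_1|^2-Q^{2\sigma}g_1^2\ge\int_{\mathbb S^2}\int_\R\Big((\partial_ty)^2+\frac94y^2-Zy^2\Big)dt\,d\omega .
\]
By the sharp one-dimensional bound \cite{LT}, $-\partial_t^2-Z\ge-\big(\frac3{16}\int_\R Z^2\big)^{2/3}$. Lemma \ref{lem:weight} gives $\int_\R Z^2=\frac1{4\pi}\int|x|Q^{4\sigma}<18$, and $(\frac3{16}\cdot18)^{2/3}=\frac94$. This proves the claim for $g_1\ne0$. \qed

\medskip
Let $U_0=\phi_1^{2\sigma}$, and let $\ell(g)$ be the mean of $g$ on the sphere $|x|=r_1/b_1$. By scaling, Lemma \ref{lem:pos} holds for the potential $U_0$ under the condition $\ell(g)=0$. We now show that a core close to $U_0$ cannot help a weak potential to bind, wherever that potential is located.

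\begin{lem}\label{lem:comp}
Suppose that $0\le U_n\le Ce^{-c|x|}$ with $c>0$, and that $U_n\to U_0$ pointwise. Let $P_n\ge0$ satisfy $\|P_n\|_\infty\to0$, and put $-\kappa_n^2=\inf\mathrm{spec}(-\Delta-P_n)$. Then, for all large $n$, every two-dimensional subspace of $H^1(\R^3,\R)$ contains a function $f$ with
\[
\int|\nabla f|^2-(U_n+P_n)f^2>-\kappa_n^2\int f^2 .
\]
\end{lem}

\noindent\textbf{Proof.} We have $0\le\kappa_n^2\le\|P_n\|_\infty$. By the Allegretto--Piepenbrink theorem \cite[Theorem 2.12]{CFKS}, the equation $(-\Delta-P_n+\kappa_n^2)\varphi_n=0$ has a positive solution on $\R^3$. We normalize it by $\varphi_n(0)=1$.

Apply Harnack's inequality and the interior gradient estimate \cite{GT} on balls of radius $\|P_n\|_\infty^{-1/2}$. (If $P_n=0$, take $\varphi_n=1$.) This gives $|\nabla\log\varphi_n|\le\eta_n$ with $\eta_n\to0$, and therefore
\[
e^{-\eta_n|x|}\le\varphi_n(x)\le e^{\eta_n|x|}.
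\]
For $f\in H^1$ and $g=f/\varphi_n$, an integration by parts shows that
\[
\int|\nabla f|^2+(\kappa_n^2-U_n-P_n)f^2=\int\varphi_n^2\big(|\nabla g|^2-U_ng^2\big).
\]

Every two-dimensional subspace contains some $f\ne0$ with $\ell(f/\varphi_n)=0$. If the lemma is false, then along a subsequence we find $g_n=f_n/\varphi_n$ with
\begin{equation}\label{gn}
\ell(g_n)=0,\qquad\int e^{-c|x|/2}g_n^2=1,\qquad\int\varphi_n^2|\nabla g_n|^2\le\int\varphi_n^2U_ng_n^2 .
\end{equation}
We may assume that $8\eta_n\le c$. The last integral is then bounded. Hence $\int e^{-2\eta_n|x|}|\nabla g_n|^2$ is bounded, and $g_n$ is bounded in $H^1_{\rm loc}$. Integrating along rays from the shell $1<|x|<2$, we obtain
\begin{equation}\label{tail}
\int_{\mathbb S^2}g_n(r\omega)^2d\omega\le Cre^{2\eta_nr}\le Cre^{cr/4}\qquad\text{for }r\ge2 .
\end{equation}

Along a further subsequence, $g_n\to g$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By \eqref{tail}, the integrals of $e^{-c|x|/2}g_n^2$ and $\varphi_n^2U_ng_n^2$ have uniformly small tails. Since $\varphi_n\to1$ locally uniformly, we can pass to the limit in \eqref{gn}. We get $g\ne0$, $\ell(g)=0$ and $\int|\nabla g|^2\le\int U_0g^2<\infty$. This contradicts Lemma \ref{lem:pos}. \qed

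\subsection{Proof of Theorem \ref{th1}(2)}

By \eqref{red} and Lemma \ref{lem:alt}, it suffices to show that $J(1+\theta)$ is not attained for small $\theta>0$. Suppose instead that it is attained for a sequence $\theta_n\to0$. By Lemma \ref{lem:known}(2) there are minimizers
\[
\gamma_n=|u_n\rangle\langle u_n|+|v_n\rangle\langle v_n|,\qquad\|u_n\|_2^2=1,\quad\|v_n\|_2^2=\theta_n .
\]
Here $u_n>0$ and $v_n$ are eigenfunctions of $-\Delta-W_n$, where $W_n=(u_n^2+v_n^2)^\sigma$, with eigenvalues $\mu_{1,n}<\mu_{2,n}<0$.

\emph{Step 1. Convergence of the core.} Since $\E(\gamma_n)\le J(1)$, the functions $u_n$ and $v_n$ are bounded in $H^1$. Thus $v_n\to0$ in $L^{2p}$, and $\E(u_n)\le J(1)+o(1)$. By the compactness of minimizing sequences for the scalar problem, $u_n\to\phi_1$ in $H^1$ after translations and along a subsequence. In particular $\mu_{1,n}\to-b_1^2$.

The potentials $W_n$ are bounded in $L^{3/\sigma}$, and $3/\sigma>3$. Both $u_n$ and $|v_n|$ are subsolutions of $-\Delta f=W_nf$, so the local boundedness estimate \cite[Theorem 8.17]{GT} gives $\|f\|_\infty\le C\|f\|_2$ for each of them. Hence $\|v_n\|_\infty\to0$, and $u_n$ and $W_n$ are uniformly bounded. The equation then bounds $\nabla u_n$ uniformly, so $u_n\to\phi_1$ uniformly.

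It follows that $W_n+\mu_{1,n}\le-b_1^2/4$ outside a fixed ball, for large $n$. The comparison principle gives $u_n\le Ce^{-b_1|x|/2}$.

\emph{Step 2. Comparison of eigenvalues.} Set $U_n=u_n^{2\sigma}$ and $P_n=W_n-U_n$. Since $\sigma<1$, we have $0\le P_n\le|v_n|^{2\sigma}$. By Step 1, Lemma \ref{lem:comp} applies. Using it on the span of $u_n$ and $v_n$, we obtain for large $n$ that
\begin{equation}\label{mu2}
\mu_{2,n}>-\kappa_n^2=\inf\mathrm{spec}(-\Delta-P_n).
\end{equation}

\emph{Step 3. The energy.} We drop the index $n$. The equation for $v$ gives
\[
\E(\gamma)=\E(u)+\theta\mu_2+\int\Big[Wv^2-\frac1p(u^2+v^2)^p+\frac1pu^{2p}\Big].
\]
Since $u^2=U^{1/\sigma}$ and $u^2+v^2=W^{1/\sigma}$, the integrand equals
\[
\int_U^W\big(s^{1/\sigma}-U^{1/\sigma}\big)ds\ge\int_U^W(s-U)^{1/\sigma}ds=\frac\sigma pP^{p/\sigma}.
\]
On the other hand, \eqref{young} applied to rank-one operators of trace $\theta$ gives $J(\theta)\le-\theta\kappa^2+\frac\sigma p\int P^{p/\sigma}$. Combining these facts with \eqref{mu2}, we conclude that
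\[
J(1+\theta)=\E(\gamma)>J(1)-\theta\kappa^2+\frac\sigma p\int P^{p/\sigma}\ge J(1)+J(\theta).
\]
This contradicts subadditivity. \qed

\section{Limiting Behavior of Minimizers as $\alpha\to\infty$}

This section proves Theorem \ref{th3}. Put $\lambda=1+\theta$ and $\varepsilon=(q\alpha^2)^{-\sigma/(2-3\sigma)}$. By Appendix A,
\begin{equation}\label{redC}
J_\alpha(N,q)=q\varepsilon^{-2}E_\varepsilon(\lambda),\qquad E_\varepsilon(\lambda):=\inf_{\gamma\in\mathcal K_\lambda}\big(\E(\gamma)-\varepsilon\,\mathcal C_\varepsilon(\gamma)\big),
\end{equation}
where
\[
\mathcal C_\varepsilon(\gamma)=\sum_{k=1}^K\int\frac{\rho_\gamma(x)}{|x-y_k/\varepsilon|}\,dx\le K\big(\lambda\,\Tr(-\Delta\gamma)\big)^{1/2}.
\]
Up to scaling, $E_\varepsilon$ is the relaxed Coulomb problem of \cite{CG}. We use the following facts from \cite[Lemmas 2.1--2.4]{CG}. The infimum may be restricted to operators of the form \eqref{form}, and if it is attained then one minimizer has this form. The function $E_\varepsilon$ is continuous and strictly decreasing. Finally,
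\begin{equation}\label{CGbind}
E_\varepsilon(\lambda'+\lambda'')\le E_\varepsilon(\lambda')+J(\lambda''),
\end{equation}
and the inequality is strict when both terms on the right are attained.

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.} \emph{Step 1. Existence.} Decompose a minimizing sequence of the form \eqref{form} as in the proof of Lemma \ref{lem:prof}. Let $\gamma^0$ be its weak limit, of trace $\lambda_0\ge0$. The other profiles escape to infinity and do not contribute to $\mathcal C_\varepsilon$. As before, we find
\[
E_\varepsilon(\lambda)=E_\varepsilon(\lambda_0)+\sum_{k\ge1}J(\lambda_k),\qquad\sum_{k\ge0}\lambda_k=\lambda,
\]
with every term attained. If an escaping profile exists, then \eqref{CGbind} is strict for the pair $(\lambda_0,\lambda_1)$. For $\lambda_0=0$ this holds simply because $\mathcal C_\varepsilon>0$. This contradicts the last display, so $\gamma^0$ is a minimizer. A minimizer of the form \eqref{form} then gives a minimizer of $J_\alpha(N,q)$.

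\emph{Step 2. An upper bound.} Let $\Phi_t=\phi_t^2*|x|^{-1}$. This function is radial and strictly decreasing, and it tends to zero at infinity. By scaling, $c_t:=\Phi_t(0)$ is strictly increasing in $t$. Put $c_*=c_1+c_\theta$ if $K\ge2$, and $c_*=c_1$ if $K=1$.

Take $y'=y_2$ if $K\ge2$, and any $y'\ne y_1$ if $K=1$. Cut off $\phi_1(\cdot-y_1/\varepsilon)$ and $\phi_\theta(\cdot-y'/\varepsilon)$ to disjoint balls with radii of order $1/\varepsilon$, and restore their masses. The errors are exponentially small. Since $J(\lambda)=J(1)+J(\theta)$, we get
\[
E_\varepsilon(\lambda)\le J(\lambda)-\varepsilon c_*+o(\varepsilon).
\]

\emph{Step 3. Splitting.} Let $\gamma_n$ be the rescaled operator associated in Appendix A with the given minimizer. It has rank at most $Nq$ and density $q^{-1}\varepsilon_n^3\rho_n(\varepsilon_n\,\cdot)$. By Step 2 and the bound on $\mathcal C_\varepsilon$, its kinetic energy is bounded. Since $\E(\gamma_n)\ge J(\lambda)$, it follows that
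\begin{equation}\label{low}
\E(\gamma_n)\to J(\lambda),\qquad\liminf_{n\to\infty}\mathcal C_{\varepsilon_n}(\gamma_n)\ge c_* .
\end{equation}
As $J(\lambda)$ is not attained, Lemmas \ref{lem:prof} and \ref{lem:alt} give \eqref{split} with $|z_n-z_n'|/\varepsilon_n\to\infty$. Because $|x|^{-1}\in L^2+L^\infty$,
\[
\mathcal C_{\varepsilon_n}(\gamma_n)=\sum_k\Phi_1\Big(\frac{z_n-y_k}{\varepsilon_n}\Big)+\sum_k\Phi_\theta\Big(\frac{z_n'-y_k}{\varepsilon_n}\Big)+o(1).
\]
Pass to a subsequence along which every term converges. In each sum at most one term has a nonzero limit, and two such terms cannot belong to the same nucleus.

If $K\ge2$, then \eqref{low} forces the two sums to tend to $c_1$ and $c_\theta$. This locates $z_n$ and $z_n'$ at different nuclei, as claimed.

If $K=1$, only one term survives. Since $c_\theta<c_1$, it is the first one, and it tends to $c_1$. Thus $|z_n-y_1|=o(\varepsilon_n)$ and $|z_n'-y_1|/\varepsilon_n\to\infty$. By \eqref{split}, the ball of radius $\varepsilon_n$ about $z_n'$ carries a mass bounded away from zero, while the ball of the same radius about $2y_1-z_n'$ carries mass $o(1)$. So $\rho_n$ is not radial about $y_1$. \qed

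\appendix
\section{Appendix}

\noindent\textbf{Proof of \eqref{red} and \eqref{redC}.} Given orthonormal functions $u_i=(u_{i,s})_{s\le q}$, set
\[
\gamma=\frac1q\sum_{i,s}|u_{i,s}\rangle\langle u_{i,s}| .
\]
Bessel's inequality gives $0\le\gamma\le1$. Also $\Tr\gamma=N/q$ and $\rho=q\rho_\gamma$. The energy in \eqref{Ja} therefore equals
\[
q\Big[\Tr(-\Delta+V)\gamma-\frac{(q\alpha^2)^\sigma}p\int\rho_\gamma^p\Big].
\]
The substitution $\gamma(x,y)=\varepsilon^{-3}\tilde\gamma(x/\varepsilon,y/\varepsilon)$ turns this into $q\varepsilon^{-2}[\E(\tilde\gamma)-\varepsilon\,\mathcal C_\varepsilon(\tilde\gamma)]$.

Conversely, let $(e_s)$ be the standard basis of $\C^q$. An operator of the form \eqref{form} with $\lambda=N/q$ comes from the $N$ orbitals $u_ie_s$, where $s\le q$ for $i<n$, and $s\le N-(n-1)q$ for $i=n$. Since these operators suffice to compute and to attain the infimum, \eqref{redC} follows. Taking $V=0$ and $\alpha=1$ gives \eqref{red}. \qed

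\medskip
\noindent\textbf{Proof of Lemma \ref{lem:weight}.} Put $M=\int Q^2$ and $r=|x|$. The Pohozaev identities read
\begin{equation}\label{poh}
\int|\nabla Q|^2=\frac{3\sigma}{2-\sigma}M,\qquad\int Q^{2p}=\frac{2p}{2-\sigma}M .
\end{equation}

\emph{Step 1. Reduction to $\int rQ^{2p}$.} The radial equation gives
\[
\frac d{dr}\Big[r^4\Big(Q'^2-Q^2+\frac{Q^{2p}}p\Big)\Big]=4r^3\Big(\frac{Q^{2p}}p-Q^2\Big).
\]
Hence $\int rQ^{2p}=p\int rQ^2$. We have $4\sigma=2(1-t)+2pt$ with $t=2-\frac1\sigma\in(0,1)$, so H\"older's inequality yields
\begin{equation}\label{a1}
\int rQ^{4\sigma}\le p^{1-1/\sigma}\int rQ^{2p}.
\end{equation}

\emph{Step 2. A bound on $\int rQ^{2p}$.} The function $-Q'$ is a positive solution, on $\R^3\setminus\{0\}$, of
\[
\big(-\Delta+2r^{-2}+1-(2\sigma+1)Q^{2\sigma}\big)w=0 .
\]
This operator is therefore nonnegative. Test it with $r^{1/2}Q$, and use the identity $\int|\nabla(hQ)|^2+(1-Q^{2\sigma})h^2Q^2=\int Q^2|\nabla h|^2$. The result is
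\[
2\sigma\int rQ^{2p}\le\frac94\int\frac{Q^2}r=-\frac94\int QQ'\le\frac94\|Q\|_2\|\nabla Q\|_2 .
\]
By \eqref{poh},
\begin{equation}\label{a2}
\int rQ^{2p}\le\frac9{8\sigma}\Big(\frac{3\sigma}{2-\sigma}\Big)^{1/2}M .
\end{equation}

\emph{Step 3. A bound on $M$.} The function $Q$ minimizes the quotient $\|\nabla f\|_2^{3\sigma}\|f\|_2^{2-\sigma}/\int|f|^{2p}$. By \eqref{poh}, its value at $Q$ is $(\frac{3\sigma}{2-\sigma})^{3\sigma/2}\frac{2-\sigma}{2p}M^\sigma$. Its value at a Gaussian is $(\frac{3\pi}2)^{3\sigma/2}p^{3/2}$. Therefore
\begin{equation}\label{a3}
M\le\Big(\frac{\pi(2-\sigma)}{2\sigma}\Big)^{3/2}\Big(\frac{2p^{5/2}}{2-\sigma}\Big)^{1/\sigma}.
\end{equation}

Combining \eqref{a1}--\eqref{a3}, we obtain
\[
\int rQ^{4\sigma}\le\frac{9\sqrt3}8\Big(\frac\pi2\Big)^{3/2}\cdot\frac{(1+\sigma)(2-\sigma)}{\sigma^2}\cdot(1+\sigma)^{\frac3{2\sigma}}\cdot\Big(1-\frac\sigma2\Big)^{-\frac1\sigma}.
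\]
On $[\frac12,\frac23]$, the first two factors that depend on $\sigma$ are decreasing, so they are at most $9$ and $\frac{27}8$. The third is increasing, so it is at most $(\frac32)^{3/2}$. The whole product is at most $(\frac32)^9\pi^{3/2}$. Finally, $(\frac32)^9\sqrt\pi<38.5\cdot1.78<72$. \qed

\end{document}
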